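\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,right=2.2cm,top=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\d{\,\mathrm{d}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\ee{\mathbf{e}}
\def\n{\mathbf{n}}
\def\J{\mathbf{J}}
\def\A{\mathcal{A}}
\def\div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}

\begin{document}
\title[Perpetual motion in diffuse interface models]{Perpetual motion in diffuse interface models with unmatched densities and the necessity of the Abels-Garcke-Gr\"un flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

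\begin{abstract}
The Abels-Garcke-Gr\"un (AGG) model for two incompressible fluids with different densities differs from the model of Ding, Spelt and Shu by a diffusive flux in the momentum equation. Whether the latter model admits an energy inequality has been an open question. We answer it in the negative. For all unequal densities and all viscosities and mobilities, we construct a smooth bounded domain in $\R^3$, with Navier slip walls at rest, in which the unforced model has a smooth steady flow with positive viscous dissipation. Hence no modified energy exists. The same holds in the plane when the viscosity is below an explicit threshold. The result covers a two-parameter family of momentum balances, within which the AGG model is the only Galilean invariant one that excludes perpetual motion.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the family of Navier-Stokes-Cahn-Hilliard systems
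\begin{equation}\label{sys}
\begin{cases}
\rho(\phi)\big(\partial_t\uu+(\uu\cdot\nabla)\uu\big)+\alpha(\J\cdot\nabla)\uu+\beta(\div\J)\uu-\div(\nu(\phi)D\uu)+\nabla P\\
\qquad\qquad=-\div(\nabla\phi\otimes\nabla\phi),\\
\div\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\div(m(\phi)\nabla\mu),\\
\mu=-\Delta\phi+\Psi'(\phi),
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^d$, $d=2,3$. The unknowns are the volume averaged velocity $\uu$, the pressure $P$, the difference $\phi$ of the volume fractions and the chemical potential $\mu$. We write $D\uu=\frac12(\nabla\uu+\nabla\uu^T)$. The density and the diffusive mass flux are
\[
\rho(\phi)=\frac{\rho_1+\rho_2}{2}+\rho'\phi,\qquad \J=-\rho'm(\phi)\nabla\mu,\qquad\text{where }\rho'=\frac{\rho_1-\rho_2}{2}.
\]
The walls are impermeable and at rest, and have a friction coefficient $\ell\ge0$:
\begin{equation}\label{bc}
\uu\cdot\n=0,\qquad\big(\nu(\phi)D\uu\,\n+\ell\uu\big)_{\rm tan}=\mathbf 0,\qquad\partial_\n\phi=\partial_\n\mu=0\qquad\text{on }\partial\Omega.
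\end{equation}

The real parameters $\alpha,\beta$ encode the choice of momentum balance. Since $\partial_t\rho+\div(\rho\uu+\J)=0$, the usual ways of writing the inertia of a variable density fluid are not equivalent here.
\begin{itemize}
\item $(\alpha,\beta)=(0,0)$ is the model of Ding, Spelt and Shu (DSS) \cite{DSS}.
\item $(\alpha,\beta)=(0,-1)$ is the conservative form $\partial_t(\rho\uu)+\div(\rho\uu\otimes\uu)$.
\item $(\alpha,\beta)=(0,-\frac12)$ is the skew-symmetric form of \cite{GQ}, used for two-phase flows in \cite{SY}.
\item $(\alpha,\beta)=(1,0)$ is the Abels-Garcke-Gr\"un (AGG) model \cite{AGG}.
\end{itemize}
For $\rho_1\ne\rho_2$, the system is Galilean invariant exactly when $\beta=0$. We set
\[
\kappa=1-\alpha+2\beta,\qquad E=\int_\Omega\frac12\rho(\phi)|\uu|^2+\frac12|\nabla\phi|^2+\Psi(\phi).
\]
Smooth solutions satisfy
\begin{equation}\label{energy}
\frac{\mathrm d E}{\mathrm dt}+\mathsf D=\mathsf G,
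\end{equation}
where the dissipation $\mathsf D$ and the defect $\mathsf G$ are
\begin{equation}\label{DG}
\mathsf D=\int_\Omega\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2+\ell\int_{\partial\Omega}|\uu|^2,\qquad
\mathsf G=\frac{\kappa\rho'}{2}\int_\Omega\div(m(\phi)\nabla\mu)\,|\uu|^2 .
\end{equation}

For the AGG model $\kappa=0$, and the large-data theory rests on the resulting energy law. Global weak solutions were obtained in \cite{ADG}. Giorgini \cite{G} proved that two-dimensional strong solutions are unique, exist locally in bounded domains and exist globally on the torus. Global regularity in planar bounded domains and convergence of weak solutions to equilibria were then established in \cite{AGGio}. There is no such theory for the DSS model, although it is widely used in computations. For the related model \cite{B2002}, global existence was proved in \cite{B2001} for nearly matched densities.

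The AGG model was introduced because of this gap. Its authors point out that no global or local energy inequality is known for the DSS model \cite[Section 1]{AGG}, and the thermodynamic consistency of that model is still described as unknown in \cite{AGW}. The models that are known to be consistent, such as those in \cite{AGG,LT,tE}, are derived by imposing a dissipation inequality for a prescribed energy. Such derivations, like the identity \eqref{energy}, do not decide the question. The defect $\mathsf G$ could be absorbed by a modified energy, or be dominated by $\mathsf D$ in the long run. The flux term would then be a convenience and not a necessity.

We show that it is a necessity. Whenever $\kappa(\rho_1-\rho_2)\ne0$, there is a three-dimensional container in which \eqref{sys}--\eqref{bc} has a steady solution with $\mathsf D>0$ (Theorem \ref{T3}). The mixture circulates and dissipates forever with no source of energy, which excludes every strict Lyapunov functional, whatever its form. No condition on the size of the parameters is required. In two dimensions we obtain the same conclusion under an explicit inequality (Theorem \ref{T2}).

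The construction starts from a straight channel in which a layered equilibrium $\phi_0$ is carried along at constant speed $Q$. We put on the wall a corrugation of amplitude $\eps$ and wavenumber $k$, and we add the constant force $F$ needed to maintain the speed. To order $\eps^2$, the power of this force is the difference of two quadratic forms in the linearized flow. At low speed the dissipation wins, and $F>0$. At speed $Q\sim k^3$ the corrugation creates a thin layer near the wall. If the grooves are oblique to the flow, this layer carries the faster fluid towards one phase and the slower fluid towards the other. For a suitable orientation $\mathsf G$ then exceeds $\mathsf D$ by a factor of order $k$, and $F<0$. Hence $F=0$ at some intermediate speed. Finally, we bend the channel into a ring. Computing a mean force at second order in the amplitude of a wavy wall is a classical device, which we borrow from Taylor's work on swimming sheets \cite{T}.

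\medskip\noindent\textbf{Plan of the paper.} Section \ref{S2} contains the assumptions and some standard facts. The results are stated in Section \ref{S3}. In Section \ref{S4} we construct the layered states and invert the linearized operator. In Section \ref{S5} we compute the energy budget of the corrugated wall. The proofs are completed in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We assume throughout that $\rho_1,\rho_2>0$, that $\nu,m\in C^\infty(-1,1)$ are positive, and that $\Psi\in C^\infty(-1,1)$ is even with
\begin{equation}\label{Psi}
\Psi''(0)<0,\qquad\Psi''''(0)>0,\qquad\Psi'''>0\ \text{ on }(0,1).
\end{equation}
This includes constant and degenerate mobilities, the quartic potential $\frac14(1-s^2)^2$, and the Flory-Huggins potential, for which $\Psi'(s)=\theta\operatorname{artanh}s-\theta_0s$ with $0<\theta<\theta_0$. The capillary coefficient and the interface thickness have been normalized by scaling. A \emph{smooth solution} is smooth up to the boundary and satisfies $|\phi|<1$ on $\overline\Omega$.

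After a change of the pressure, the right-hand side of \eqref{sys}$_1$ equals $\mu\nabla\phi$, and we use this form from now on. Since $\partial_t\rho+\uu\cdot\nabla\rho=-\div\J$ and $\J\cdot\n=0$, the inertial terms tested with $\uu$ give
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\frac12\rho|\uu|^2+\frac{1-\alpha+2\beta}{2}\int_\Omega(\div\J)|\uu|^2 .
\]
Adding \eqref{sys}$_3$ tested with $\mu$ proves \eqref{energy}. If a body force is present, its power is added to the right-hand side of \eqref{energy}.

Coordinates are denoted by $(x,y,z)$, and $z$ is omitted when $d=2$. For a smooth bounded cross-section $\Sigma\subset\R^{d-1}$ and $k>0$, we define the periodic channel
\[
\Omega_0=\big(\R/\tfrac{2\pi}{k}\mathbb Z\big)\times\Sigma .
\]
A complex function has \emph{mode $n$} if it has the form $\mathrm e^{inx}\hat f(y,z)$. For such functions, $\|\cdot\|$ is the norm of $L^2(\Sigma)$, while $\nabla$, $D$, $\div$ and $\Delta$ act on all $d$ variables. In particular,
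\begin{equation}\label{Poinc}
|n|\,\|f\|\le\|\nabla f\|.
\end{equation}
Let $\ww$ have mode $n$, with $\div\ww=0$ and $\ww\cdot\n=0$. Integration by parts gives $2\|D\ww\|^2\ge\|\nabla\ww\|^2-C\|\ww\|_{L^2(\partial\Sigma)}^2$. The trace inequality and \eqref{Poinc} then yield, for $|n|$ large,
\begin{equation}\label{Korn}
\|\ww\|_{L^2(\partial\Sigma)}^2\le C\|\ww\|\,\|\nabla\ww\|,\qquad\|\nabla\ww\|\le2\|D\ww\|.
\end{equation}

We write $X^j=C^{j,1/2}(\overline\Omega_0)$ and $Y^j=C^{j,1/2}(\partial\Omega_0)$, also for vector fields. Let $\nu_0,m_0$ be smooth and positive. By the Lax-Milgram theorem and the Schauder estimates of \cite{ADN} (see \cite{SS} for the slip condition), the maps
\begin{equation}\label{iso}
\begin{aligned}
f&\mapsto\big(f-\div(m_0\nabla f),\ \partial_\n f\big),\\
(\vv,p,c)&\mapsto\Big(\vv-\div(\nu_0D\vv)+\nabla p,\ \div\vv-c,\ \vv\cdot\n,\ (D\vv\,\n)_{\rm tan},\ \int_{\Omega_0}p\Big)
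\end{aligned}
\end{equation}
are isomorphisms $X^2\to X^0\times Y^1$ and $X^2\times X^1\times\R\to X^0\times X^1\times Y^2\times Y^1_{\rm tan}\times\R$, respectively.

\section{Main results}\label{S3}

In three dimensions there is no restriction on the parameters. We denote by $\ee$ the azimuthal unit vector around the $z$-axis.

\begin{theorem}\label{T3}
Let $d=3$, $\kappa(\rho_1-\rho_2)\ne0$ and $N\ge1$. There exist a bounded $C^\infty$ solid torus $\Omega\subset\R^3$ and $\ell_0>0$ such that the following holds for every $\ell\in[0,\ell_0]$.
\begin{itemize}
\item[(i)] The unforced problem \eqref{sys}--\eqref{bc} has a smooth time-independent solution with
\[
\int_\Omega\nu(\phi)|D\uu|^2>0 .
\]
\item[(ii)] For some constant $F<0$, the problem with body force $F\ee$ has a smooth time-independent solution which does work against this force at the rate
\[
-F\int_\Omega\uu\cdot\ee>N\,\mathsf D>0 .
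\]
\end{itemize}
\end{theorem}

In the plane, the defect and the dissipation have the same order in $k$, and a threshold appears.

\begin{theorem}\label{T2}
Let $d=2$. Assume that, for some $s\in(-1,1)$ with $s\Psi'(s)<0$,
\begin{equation}\label{cond}
\kappa\,\frac{\rho_1-\rho_2}{2}\,m(s)\Psi'(s)>\nu(s).
\end{equation}
Then there exist a bounded $C^\infty$ annular domain $\Omega\subset\R^2$ and $\ell_0>0$ such that assertion {\rm(i)} of Theorem \ref{T3} holds for every $\ell\in[0,\ell_0]$.
\end{theorem}

Since $\Psi'$ is odd, condition \eqref{cond} holds whenever $\kappa(\rho_1-\rho_2)\ne0$ and the viscosity is small compared with the mobility.

We call \emph{strict Lyapunov functional} any real function of the smooth state $(\uu,\phi)$ which is nonincreasing along smooth solutions, and is strictly decreasing on the time intervals where $D\uu(t)\not\equiv0$. No regularity, locality or lower bound is required.

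\begin{corollary}\label{Cor}
Let $\rho_1\ne\rho_2$. Problem \eqref{sys}--\eqref{bc} has a strict Lyapunov functional in every smooth bounded domain of $\R^3$, for every $\ell\ge0$, if and only if $\alpha-2\beta=1$. In particular, this property fails for the DSS model and for the conservative form. The AGG model is the only Galilean invariant member of the family that has it.
\end{corollary}

\begin{remark}\rm
The same solutions exclude local dissipation inequalities. Suppose that $\partial_te+\div\mathbf q\le-\nu(\phi)|D\uu|^2$, where $e$ is any function of the state and the flux satisfies $\mathbf q\cdot\n\ge0$ at the wall. Integration over $\Omega$ contradicts Theorem \ref{T3}(i).
\end{remark}

\begin{remark}\rm
The domain depends on the parameters, and the method needs slip walls with small friction. We do not treat the no-slip condition or the more elaborate model of \cite{B2002}. We make no claim about the stability of the steady flows or about blow-up.
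\end{remark}

\section{Layered states and the linearized operator}\label{S4}

From now on, the hypotheses of Theorem \ref{T3} are in force if $d=3$, and those of Theorem \ref{T2} if $d=2$.

\subsection{Nondegenerate Equilibria on the Cross-Section}

\begin{lemma}\label{Leq}
There exist a smooth bounded domain $\Sigma\subset\R^{d-1}\cap\{y>0\}$ and $\phi_0\in C^\infty(\overline\Sigma)$, with $|\phi_0|<1$, such that
\[
-\Delta\phi_0+\Psi'(\phi_0)=0\ \text{ in }\Sigma,\qquad\partial_\n\phi_0=0\ \text{ on }\partial\Sigma,
\]
and the Neumann operator $-\Delta+\Psi''(\phi_0)$ has trivial kernel. Moreover:
\begin{itemize}
\item[(a)] If $d=2$, then $\Sigma=(0,L)$ and $\phi_0(0)=s$, with $s$ as in \eqref{cond}.
\item[(b)] If $d=3$, then $\Sigma$ is convex and contains a rectangle $(0,y_0)\times(-z_0,z_0)$, and $\kappa\rho'\partial_z\phi_0(0,z)>0$ for $|z|<z_0$.
\end{itemize}
\end{lemma}

\begin{proof}
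(a) By symmetry we may assume $s>0$. By \eqref{Psi}, $\Psi'$ is strictly convex on $(0,1)$. Hence $\Psi'<0$ on $(0,s]$, and $t\Psi''(t)>\Psi'(t)$ for $t\in(0,1)$. The solution of $\phi_0''=\Psi'(\phi_0)$ with $\phi_0(0)=s$, $\phi_0'(0)=0$ is therefore periodic. Let $L$ be its half period. On $[0,L]$, $\phi_0$ decreases from $s$ to $-s$ and is odd about $L/2$.

The kernel has dimension at most one. A nonzero element $\psi$, normalized by $\psi(0)=1$, is thus either even or odd about $L/2$. The function $W=\psi'\phi_0-\psi\phi_0'$ satisfies
\[
W(0)=0,\qquad W'=\psi\big(\phi_0\Psi''(\phi_0)-\Psi'(\phi_0)\big).
\]
So $\psi/\phi_0$ increases on $[0,L/2)$ and $W(L/2)>0$. This gives $\psi(L/2)\neq0$, and $\psi$ is not odd. On the other hand, $\psi'\phi_0'-\psi\phi_0''$ is constant and equals $-\Psi'(s)\ne0$. Since $\phi_0''(L/2)=0$, we get $\psi'(L/2)\ne0$, and $\psi$ is not even. Hence the kernel is trivial.

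(b) Let $\Sigma_1$ be the rectangle $(0,1)\times(-1,1)$ with slightly rounded corners, so that it is smooth and convex. Neumann eigenvalues are continuous under Hausdorff convergence of convex domains (see \cite[Section 2.3]{H}). We may thus assume that the first nonzero eigenvalue $\lambda_1$ of $\Sigma_1$ is simple, as it is for the rectangle. Let $e_1$ be an eigenfunction.

We claim that $\partial_ze_1$ does not vanish identically on the flat side $\{y=0\}$. Otherwise, uniqueness for the Cauchy problem and analyticity give $e_1=c\cos(\sqrt{\lambda_1}\,y)$ in $\Sigma_1$, which violates the Neumann condition on the rounded corners.

We now use the bifurcation argument of \cite{CR} for the Neumann problem $-\Delta\phi+R^2\Psi'(\phi)=0$ in $\Sigma_1$. Put $\phi=t(e_1+\zeta)$, with $\zeta\perp e_1$ and $\partial_\n\zeta=0$, and divide the equation by $t$. At $t=0$ it is solved by $\zeta=0$ and $R^2=\lambda_1/|\Psi''(0)|$. Its derivative with respect to $(\zeta,R^2)$ is the isomorphism $(\dot\zeta,\dot r)\mapsto(-\Delta-\lambda_1)\dot\zeta+\dot r\,\Psi''(0)e_1$. The implicit function theorem gives solutions $\phi_t=t(e_1+o(1))$ in $C^{2,1/2}$, with $R=R_t$.

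For small $t$, the operator $\mathcal L_t=-\Delta+R_t^2\Psi''(\phi_t)$ has exactly one eigenvalue $\Lambda_t$ near zero, with an eigenfunction that tends to $e_1$. We pair this eigenfunction with
\[
\mathcal L_t\phi_t=R_t^2\big(\phi_t\Psi''(\phi_t)-\Psi'(\phi_t)\big)=\tfrac13R_t^2\Psi''''(0)\,t^3e_1^3+o(t^3),
\]
and find $\Lambda_t\ne0$ for small $t\ne0$. Fix such a $t$, with the sign chosen so that $\kappa\rho'\partial_z\phi_t>0$ at some interior point of the flat side. A dilation by $R_t$ and a translation in $z$ complete the proof.
\end{proof}

We fix $\Sigma$ and $\phi_0$, and we set
\[
\rho_0=\rho(\phi_0),\quad\nu_0=\nu(\phi_0),\quad m_0=m(\phi_0),\quad V=\Psi''(\phi_0),\quad\A=\div(m_0\nabla\,\cdot\,).
\]
When $d=2$ we put $y_0=L$. We denote by $\ee_x$ the unit vector in the direction of $x$.

\subsection{The Linearized Operator}

For each $Q\ge0$, the state $(\uu,P,\phi,\mu)=(Q\ee_x,0,\phi_0,0)$ is a steady solution in $\Omega_0$ with $\ell=0$. We linearize around it and add three unknown constants $f,c_1,c_2$:
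\begin{equation}\label{lin}
\begin{cases}
\rho_0Q\partial_x\vv-\div(\nu_0D\vv)+\nabla p=\beta\rho'Q(\A M)\ee_x+M\nabla\phi_0+f\ee_x,\\
\div\vv=c_1,\\
Q\partial_x\psi+\vv\cdot\nabla\phi_0-\A M=c_2,\\
M=-\Delta\psi+V\psi .
\end{cases}
\end{equation}
The term containing $\alpha$ is quadratic and does not appear. The boundary conditions and normalizations are
\begin{equation}\label{linbc}
\vv\cdot\n=0,\quad(D\vv\,\n)_{\rm tan}=\mathbf0,\quad\partial_\n\psi=\partial_\n M=0,\qquad\int_{\Omega_0}v_1=\int_{\Omega_0}p=\int_{\Omega_0}M=0 .
\end{equation}
Let $\mathbb L_Q$ be the operator that maps $(\vv,p,\psi,M,f,c_1,c_2)\in X^2\times X^1\times X^2\times X^2\times\R^3$ to the residuals of \eqref{lin}--\eqref{linbc}, in the target spaces indicated by \eqref{iso}.

In the rest of this section and in the next one, $q>0$ is a parameter. The constants $C$ and $c$ may depend on $q$, but not on $k$ or $Q$ unless this is indicated.

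\begin{lemma}\label{LCH}
Let $|n|$ be large and let $\lambda\in i\R$ with $|\lambda|\le qn^4$. Suppose that $\psi$ and $M$ have mode $n$, satisfy homogeneous Neumann conditions, and solve
\[
\lambda\psi-\A M=R_1,\qquad M+\Delta\psi-V\psi=R_2 .
\]
Then
\[
\|\A M\|+n^2\|M\|+n^4\|\psi\|\le C\big(\|R_1\|+n^2\|R_2\|\big).
\]
\end{lemma}

\begin{proof}
Testing the second equation with $\overline\psi$ and using \eqref{Poinc}, we find
\[
n^2\|\psi\|\le2(\|M\|+\|R_2\|),\qquad\Im\int_\Sigma M\overline\psi=\Im\int_\Sigma R_2\overline\psi .
\]
We test the first equation with $\overline M$ and take the real part. Since $\lambda$ is imaginary,
\[
cn^2\|M\|^2\le\|R_1\|\|M\|+|\lambda|\|\psi\|\|R_2\|\le\|R_1\|\|M\|+2qn^2(\|M\|+\|R_2\|)\|R_2\| .
\]
This bounds $M$, and hence $\psi$. The first equation then bounds $\A M$.
\end{proof}

For fields of mode $n$ and $\lambda=inQ$, we introduce the form
\[
\mathfrak b(\vv,\ww)=\lambda\int_\Sigma\rho_0\,\vv\cdot\overline\ww+\int_\Sigma\nu_0\,D\vv:D\overline\ww .
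\]
Let $\ww$ be solenoidal and tangent to the boundary. Taking real and imaginary parts and using \eqref{Korn}, we have, for $|n|$ large,
\begin{equation}\label{coer}
|\mathfrak b(\ww,\ww)|\ge c\big(|\lambda|\,\|\ww\|^2+\|\nabla\ww\|^2\big).
\end{equation}
If $\vv$ solves \eqref{lin}$_1$ with $f=0$ and $(D\vv\,\n)_{\rm tan}=\mathbf0$, then, for the same test fields,
\begin{equation}\label{weak}
\mathfrak b(\vv,\ww)=\int_\Sigma\big(\beta\rho'Q(\A M)\ee_x+M\nabla\phi_0\big)\cdot\overline\ww .
\end{equation}

\begin{proposition}\label{Piso}
For every $q>0$ there is $k_0$ such that $\mathbb L_Q$ is an isomorphism whenever $k\ge k_0$ and $0\le Q\le qk^3$.
\end{proposition}

\begin{proof}
The only coupling of top order in \eqref{lin} is the term $\A M$ in the momentum equation. Thus $\mathbb L_Q$ is a compact perturbation of a triangular operator, whose diagonal consists of isomorphisms of the type \eqref{iso} and of the identity on $\R^2$. So it is Fredholm of index zero, and it suffices to prove that it is injective. The coefficients do not depend on $x$, hence we may consider each Fourier mode $n\in k\mathbb Z$ of an element of the kernel separately.

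Let $n\ne0$. Then $|\lambda|=|n|Q\le qn^4$, and Lemma \ref{LCH} gives $\|\A M\|+n^2\|M\|+n^4\|\psi\|\le C\|\vv\|$. From \eqref{Poinc}, \eqref{coer} and \eqref{weak} with $\ww=\vv$, we obtain
\[
(|n|Q+n^2)\|\vv\|^2\le C(Q+n^{-2})\|\vv\|^2 .
\]
For $k$ large this forces $\vv=\mathbf0$, and then $M=\psi=p=0$.

Let $n=0$. Integrating \eqref{lin}$_2$ and \eqref{lin}$_3$ gives $c_1=c_2=0$. Let $\vv'$ be the transversal part of $\vv$. Testing \eqref{lin}$_1$ with $\vv'$ and using \eqref{lin}$_3$, we get
\[
\int_\Sigma\nu_0|D\vv'|^2=\int_\Sigma M\,\vv'\cdot\nabla\phi_0=-\int_\Sigma m_0|\nabla M|^2 .
\]
Hence $M$ is constant and $\vv'$ is a rigid motion tangent to $\partial\Sigma$. Since $\Sigma$ is an interval or a convex domain other than a disc, $\vv'=\mathbf0$. The normalizations give $M=p=0$, and Lemma \ref{Leq} gives $\psi=0$. Finally, $-\frac12\div(\nu_0\nabla v_1)=f$ with $\partial_\n v_1=0$. Thus $f=0$ and $v_1=0$.
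\end{proof}

\section{The energy budget of a corrugated wall}\label{S5}

\subsection{The First-Order Problem}

We define the corrugation $h$ and its total wavenumber $K$ by
\[
h=\mathrm e^{ikx},\quad K=k\quad(d=2),\qquad\qquad h=a(z)\mathrm e^{ik(x+z)},\quad K=\sqrt2\,k\quad(d=3),
\]
where $a\in C_c^\infty(-z_0,z_0)$ is a fixed nonzero real function. Let $k\ge k_0$, $0<Q\le qk^3$ and $\lambda=ikQ$. By Proposition \ref{Piso}, there is a unique complex solution of \eqref{lin} satisfying \eqref{linbc} with two of the boundary conditions replaced, on the flat side $\{y=0\}$, by
\begin{equation}\label{data}
v_2=\lambda h,\qquad\partial_y\psi=g:=\partial_z\phi_0\,\partial_zh-\partial_y^2\phi_0\,h .
\end{equation}
By uniqueness, this solution has mode $k$ and $f=c_1=c_2=0$. We set
\begin{equation}\label{DGlin}
\mathcal D(Q)=\int_\Sigma\nu_0|D\vv|^2+m_0|\nabla M|^2,\qquad\mathcal G(Q)=\kappa\rho'Q\,\Re\int_\Sigma(\A M)\,\overline{v_1}.
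\end{equation}

\begin{lemma}\label{Lslow}
We have $D\vv\not\equiv0$. Moreover, for each $k\ge k_0$ there is $Q_0\in(0,qk^3)$ such that $\mathcal G(Q_0)<\mathcal D(Q_0)$.
\end{lemma}

\begin{proof}
No nonzero rigid motion has mode $k$. So Korn's inequality gives $\|\nabla\vv\|\le C_k\|D\vv\|$ for all fields of this mode. The first claim follows, because $\vv\ne\mathbf0$ by \eqref{data}. Integrating by parts, we find $|\mathcal G(Q)|\le CQ\|\nabla M\|\|\nabla\vv\|\le C_kQ\,\mathcal D(Q)$, which proves the second claim.
\end{proof}

The core of the paper is the reverse inequality at high speed.

\begin{proposition}\label{Pfast}
There exist $q>0$ and $c>0$ such that, for all large $k$ and $Q=qk^3$,
\[
\mathcal G(Q)\ge ck\,\mathcal D(Q)\quad\text{if }d=3,\qquad\qquad\mathcal G(Q)>\mathcal D(Q)\quad\text{if }d=2 .
\]
\end{proposition}

The rest of this section is devoted to the proof. Let $q>0$ be arbitrary for the moment, and let $Q=qk^3$, so that $\lambda=iqk^4$. We use the notation
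\[
B=k^{1/2}Q,\qquad
\omega=\begin{cases}k^{-1}&(d=2),\\1&(d=3),\end{cases}\qquad
b=\begin{cases}\phi_0''(0)=\Psi'(s)&(d=2),\\ \partial_z\phi_0(0,z)&(d=3).\end{cases}
\]
Here $B$ will be the size of $\vv$, and $\omega$ is the size of $\nabla\phi_0$ at distance $k^{-1}$ from the wall. The approximate solutions below are exponential layers. In estimating them, each derivative costs a factor $k$ and each power of $y$ gains a factor $k^{-1}$, since
\[
\|y^j\mathrm e^{-cky}\|_{L^2(0,\infty)}\le Ck^{-j-1/2}.
\]

\subsection{Approximation of the Velocity}

We fix $\eta\in C_c^\infty([0,y_0))$ with $\eta=1$ near $0$, and we put $\xi=\eta(y)\mathrm e^{-Ky}h$. We define $\vv^a$ by
\[
v_2^a=\lambda\xi,\qquad v_3^a=-\frac{ik}{K}\lambda\xi,\qquad v_1^a=\frac ik\big(\partial_yv_2^a+\partial_zv_3^a\big),
\]
omitting $v_3^a$ if $d=2$. This field is exactly solenoidal and has the same normal trace as $\vv$. It is almost a potential flow:
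\begin{equation}\label{pot}
\vv^a=-\frac\lambda K\nabla\xi+\mathbf r,\qquad k\|\mathbf r\|+\|\nabla\mathbf r\|\le C\omega B .
\end{equation}
Indeed, $\mathbf r$ collects the terms in which a derivative falls on $a$ or on $\eta$, and the latter are exponentially small. We also have
\begin{equation}\label{vsize}
\|\nabla^j\vv^a\|\le Ck^jB\quad(j=0,1,2),\qquad\|\nabla\vv^a\|_{L^2(\partial\Sigma)}\le Ck^{3/2}B .
\end{equation}
We set $\ww=\vv-\vv^a$, which is solenoidal and tangent to the boundary.

\subsection{Approximation of the Concentration}

The Neumann condition for $\phi_0$ gives
\begin{equation}\label{source}
\vv^a\cdot\nabla\phi_0=\lambda\xi\big(by+O(y^2)\big)\quad(d=2),\qquad
\vv^a\cdot\nabla\phi_0=\lambda\xi\Big(-\frac{ik}{K}b+O(y)\Big)\quad(d=3).
\end{equation}
We cancel the leading terms by means of
\[
\psi^p=-by\xi,\quad M^p=-2kb\xi\quad(d=2),\qquad\qquad\psi^p=\frac{ik}{K}b\xi,\quad M^p=0\quad(d=3).
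\]
To restore the boundary conditions we add a corrector. Let $m_w=m_0|_{y=0}$ and $\Delta_K=\partial_y^2-K^2$. For fixed $(x,z)$, let $\chi$ be the decaying solution on $y>0$ of
\begin{equation}\label{chi}
\lambda\chi+m_w\Delta_K^2\chi=0,\qquad\partial_y\chi|_{y=0}=g_1,\qquad\partial_y\Delta_K\chi|_{y=0}=g_2,
\end{equation}
where $g_1=g-\partial_y\psi^p|_{y=0}$ and $g_2=\partial_yM^p|_{y=0}$. By \eqref{data},
\begin{equation}\label{g12}
g_1=0,\quad g_2=2k^2bh\quad(d=2),\qquad\qquad g_1=2ikbh+a_1(z)\mathrm e^{ik(x+z)},\quad g_2=0\quad(d=3),
\end{equation}
with $a_1\in C_c^\infty(-z_0,z_0)$ independent of $k$. Choose $\tau$ with $\tau^2=-\lambda/m_w$. Since $K^2\pm\tau$ is not real, it has a square root $r_\pm$ with positive real part. The solution of \eqref{chi} is
\begin{equation}\label{chiex}
\chi=A_+\mathrm e^{-r_+y}+A_-\mathrm e^{-r_-y},\qquad A_\pm=-\frac{g_1\pm g_2/\tau}{2r_\pm}.
\end{equation}
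The quantities $\tau/k^2$ and $r_\pm/k$ do not depend on $k$, and they are smooth in $z$. In particular, $\Re r_\pm\ge ck$, $|A_\pm|\le C\omega$ and $\|\lambda\eta\chi\|\le C\omega B$.

We now define
\[
\psi^a=\psi^p+\eta\chi,\qquad M^a=M^p-\eta\Delta_K\chi .
\]
These functions satisfy exactly the same boundary conditions as $\psi$ and $M$. We claim that
\begin{equation}\label{res}
\|\lambda\psi^a+\vv^a\cdot\nabla\phi_0-\lambda\eta\chi\|+\|\A M^a-\lambda\eta\chi\|+k^2\|M^a+\Delta\psi^a-V\psi^a\|\le Ck^{-1}\omega B .
\end{equation}
The first term is bounded by \eqref{source}. In the other two, replace $\Delta$ by $\Delta_K$, $\A$ by $m_w\Delta_K$ and $\eta$ by $1$, and drop $V$. They then vanish identically, by \eqref{chi} and the identities $\Delta_K\mathrm e^{-Ky}=0$ and $\Delta_K(y\mathrm e^{-Ky})=-2K\mathrm e^{-Ky}$. The terms discarded in this way are of three kinds:
\begin{itemize}
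\item those in which a derivative falls on $\eta$, which are exponentially small;
\item those in which a $z$-derivative falls on an amplitude or on $r_\pm/k$, rather than on $\mathrm e^{ikz}$;
\item those containing $m_0-m_w=O(y)$, $\nabla m_0$ or $V$.
\end{itemize}
Each of them is smaller by at least a factor $k^{-1}$ than the leading terms of its equation. These have size $\omega B$ and $k^{-2}\omega B$, respectively, and \eqref{res} follows.

\subsection{Error Estimates}

We apply Lemma \ref{LCH} to $(\psi-\psi^a,M-M^a)$. Together with \eqref{res}, it yields
\begin{equation}\label{errM}
\|\A M-\lambda\eta\chi\|\le C\big(k^{-1}\omega B+\|\ww\|\big),\qquad\|\A M\|\le C\big(\omega B+\|\ww\|\big).
\end{equation}
Testing $\A M$ with $\overline M$ and using \eqref{Poinc}, we also have
\begin{equation}\label{Mlow}
k^2\|M\|+k\|\nabla M\|\le C\|\A M\|.
\end{equation}

Let $W=k^2\|\ww\|+\|\nabla\ww\|$. By \eqref{Korn}, $\|\ww\|_{L^2(\partial\Sigma)}\le Ck^{-1}W$. According to \eqref{pot},
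\[
\rho_0\vv^a=-\frac\lambda K\nabla(\rho_0\xi)+\frac\lambda K\xi\nabla\rho_0+\rho_0\mathbf r .
\]
The gradient is orthogonal to $\ww$. The other two terms have norm at most $Ck^{-1}\omega B$, where for $d=2$ we use $\nabla\rho_0=O(y)$. Integrating the viscous term by parts and using \eqref{vsize}, we obtain
\[
|\mathfrak b(\vv^a,\ww)|\le C(k^3\omega+k^2)B\|\ww\|+Ck^{3/2}B\|\ww\|_{L^2(\partial\Sigma)}\le C(k\omega+k^{1/2})BW .
\]
By \eqref{weak}, \eqref{errM} and \eqref{Mlow},
\[
|\mathfrak b(\vv,\ww)|\le Ck^3\|\A M\|\,\|\ww\|\le Ck\omega BW+Ck^{-1}W^2 .
\]
Since $|\mathfrak b(\ww,\ww)|\ge cW^2$ by \eqref{coer}, we conclude that $W\le C(k\omega+k^{1/2})B$ for large $k$. That is, $W\le Ck^{1/2}B$ if $d=2$, and $W\le CkB$ if $d=3$. In both cases,
\begin{equation}\label{err}
\|\ww\|+\|\A M-\lambda\eta\chi\|\le Ck^{-1/2}\omega B,\qquad\|\nabla M\|\le Ck^{-1}\omega B .
\end{equation}

\subsection{Evaluation of the Dissipation and of the Defect}

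Recall that $B^2=kQ^2$. For $d=3$, the bounds \eqref{vsize} and \eqref{err}, together with $\|\nabla\ww\|\le CkB$, give
\begin{equation}\label{D3}
\mathcal D(Q)\le Ck^3Q^2 .
\end{equation}
For $d=2$ we have $\|\nabla\ww\|=o(kB)$, and $|D\vv^a|^2=4k^4Q^2\mathrm e^{-2ky}$ near the wall. Hence, as $k\to\infty$,
\begin{equation}\label{D2}
\mathcal D(Q)=\big(2\nu(s)+o(1)\big)k^3Q^2 .
\end{equation}

We turn to the defect. By \eqref{pot} and \eqref{err}, $\|v_1-(k^2Q/K)\xi\|\le Ck^{-1/2}B$. Inserting this bound and \eqref{err} in \eqref{DGlin}, we find
\begin{equation}\label{Gas}
\mathcal G(Q)=\kappa\rho'\frac{k^2Q^2}{K}\,\Re\int I\,\overline h\d z+O(k^{7/2}\omega Q^2),\qquad I=\int_0^\infty\lambda\chi\,\mathrm e^{-Ky}\d y,
\end{equation}
where there is no integration in $z$ if $d=2$. By \eqref{chi} and two integrations by parts,
\[
I=m_w\big(g_2+K\Delta_K\chi|_{y=0}\big).
\]
From \eqref{chiex} we have $\Delta_K\chi|_{y=0}=\tau(A_+-A_-)$, and $r_+-r_-=2\tau/(r_++r_-)$. Therefore
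\begin{equation}\label{I}
I=m_wg_2\Big(1-\frac K{2r_+}-\frac K{2r_-}\Big)-\frac{\lambda Kg_1}{r_+r_-(r_++r_-)} .
\end{equation}

\smallskip\noindent\emph{The case $d=3$.} By \eqref{g12} and \eqref{I},
\[
I=QZbh+O(Q/k),\qquad Z=\frac{2k^2K}{r_+r_-(r_++r_-)} .
\]
The function $Z$ depends on $q$ and $z$, but not on $k$. As $q\to0$ we have $r_\pm/K\to1$, so $Z\to\frac12$ uniformly in $z$. We fix $q$ such that $\Re Z\ge\frac14$. Since $\kappa\rho'b>0$ by Lemma \ref{Leq}, \eqref{Gas} yields
\[
\mathcal G(Q)\ge\frac{q\,k^4Q^2}{4\sqrt2}\int\kappa\rho'b\,a^2\d z-Ck^{7/2}Q^2\ge ck^4Q^2
\]
for large $k$. In view of \eqref{D3}, this is the desired bound.

\smallskip\noindent\emph{The case $d=2$.} Now \eqref{g12}, \eqref{Gas} and \eqref{I} give
\[
\mathcal G(Q)=\Big(2\kappa\rho'm(s)\Psi'(s)\big(1-\vartheta(q)\big)+o(1)\Big)k^3Q^2,\qquad\vartheta(q)=\Re\Big(\frac k{2r_+}+\frac k{2r_-}\Big).
\]
The number $\vartheta(q)$ does not depend on $k$, and it tends to zero as $q\to\infty$. By \eqref{cond}, we can fix $q$ so that $\kappa\rho'm(s)\Psi'(s)(1-\vartheta(q))>\nu(s)$. Comparison with \eqref{D2} completes the proof of Proposition \ref{Pfast}. \qed

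\section{Proofs of the main results}\label{S6}

We take $q$ from Proposition \ref{Pfast}. We then fix $k\ge k_0$ so large that, with $Q_1=qk^3$,
\begin{equation}\label{fast}
\mathcal G(Q_1)>(N+1)\,\mathcal D(Q_1),
\end{equation}
where $N$ is the number in Theorem \ref{T3} if $d=3$, and $N=0$ if $d=2$. We take $Q_0<Q_1$ from Lemma \ref{Lslow}.

\subsection{Steady Flows with Prescribed Mean Speed}

For small $\eps$, let $\Omega_\eps$ be the image of $\Omega_0$ under the diffeomorphism
\[
\Phi_\eps(x,y,z)=\big(x,\ y+\eps\,\eta(y)\Re h(x,z),\ z\big).
\]
For small $\delta$, we equip $\Omega_\eps$ with the flat metric $(1+\delta y)^2\mathrm dx^2+\mathrm dy^2+\mathrm dz^2$, which is the Euclidean metric in cylindrical coordinates when $\delta>0$. Differential operators, integrals and the unit vector $\ee_x$ refer to this metric. We consider the system
\begin{equation}\label{steady}
\begin{cases}
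\rho(\phi)(\uu\cdot\nabla)\uu+\alpha(\J\cdot\nabla)\uu+\beta(\div\J)\uu-\div(\nu(\phi)D\uu)+\nabla P=\mu\nabla\phi+F\ee_x,\\
\div\uu=c_1,\\
\uu\cdot\nabla\phi-\div(m(\phi)\nabla\mu)=c_2,\\
\mu=-\Delta\phi+\Psi'(\phi),
\end{cases}
\end{equation}
with the boundary conditions \eqref{bc} and the normalizations
\begin{equation}\label{norm}
\int_{\Omega_\eps}(\uu\cdot\ee_x-Q)=\int_{\Omega_\eps}P=\int_{\Omega_\eps}\mu=0 .
\end{equation}
The constants $F,c_1,c_2$ are among the unknowns. Integrating the second and third equations shows that every solution has $c_1=c_2=0$.

We express $\uu$ in the orthonormal frame of the coordinates and compose all the unknowns with $\Phi_\eps$. The stress condition is paired with the images under $\Phi_\eps$ of the tangent vectors of $\partial\Omega_0$. The problem becomes an equation
\[
\mathbb F(\eps,\delta,\ell,Q;U)=0,\qquad U=(\uu,P,\phi,\mu,F,c_1,c_2),
\]
in the fixed spaces of Proposition \ref{Piso}. The map $\mathbb F$ is smooth on the open set where $\max|\phi|<1$. At $\eps=\delta=\ell=0$ it vanishes at $U_Q=(Q\ee_x,0,\phi_0,0,0,0,0)$, and there $\partial_U\mathbb F=\mathbb L_Q$ is an isomorphism.

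By the implicit function theorem and the compactness of $[Q_0,Q_1]$, there is a smooth family of solutions $U(\eps,\delta,\ell,Q)$, defined for small $\eps,\delta,\ell$ and all $Q\in[Q_0,Q_1]$, with $U(0,0,0,Q)=U_Q$. By elliptic regularity, these solutions are $C^\infty$ up to the boundary. The energy identity \eqref{energy} on $\Omega_\eps$, together with \eqref{norm}, reads
\begin{equation}\label{balance}
FQ\,|\Omega_\eps|=\mathsf D-\mathsf G .
\end{equation}

\subsection{The Sign of the Force}

Let $\delta=\ell=0$, and let a dot denote the derivative in $\eps$ at $\eps=0$. The functions
\[
\dot\uu,\qquad\dot P,\qquad\dot\phi-\eta\,(\Re h)\,\partial_y\phi_0,\qquad\dot\mu
\]
are the variations at a fixed point of space, and so they solve \eqref{lin}. The corrugated part of the wall is $y=\eps\Re h$, with normal proportional to $(-\eps\partial_x\Re h,\,1,\,-\eps\partial_z\Re h)$. Differentiating $\uu\cdot\n=0$ and $\partial_\n\phi=0$ there gives the real part of \eqref{data}. The remaining conditions give \eqref{linbc}, because $D\uu$ and $\nabla\mu$ vanish at $\eps=0$. By uniqueness, $\dot\uu=\Re\vv$ and $\dot\mu=\Re M$, with $\vv$ and $M$ as in Section \ref{S5}.

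Since $\div(m(\phi)\nabla\mu)$ has zero mean, we may replace $|\uu|^2$ in $\mathsf G$ by
\[
|\uu|^2-Q^2=2\eps Q\Re v_1+O(\eps^2).
\]
Integrating in $x$ over one period, we obtain, uniformly in $Q\in[Q_0,Q_1]$,
\[
\mathsf D=\frac\pi k\eps^2\mathcal D(Q)+O(\eps^3),\qquad\mathsf G=\frac\pi k\eps^2\mathcal G(Q)+O(\eps^3),
\]
and
\[
\int_{\Omega_\eps}\nu(\phi)|D\uu|^2=\frac\pi k\eps^2\int_\Sigma\nu_0|D\vv|^2+O(\eps^3).
\]
By Lemma \ref{Lslow} and \eqref{fast}, we can therefore fix $\eps>0$ such that
\begin{equation}\label{three}
\begin{gathered}
\mathsf G<\mathsf D\ \text{ at }Q=Q_0,\qquad\mathsf G>(N+1)\mathsf D\ \text{ at }Q=Q_1,\\
\int_{\Omega_\eps}\nu(\phi)|D\uu|^2>0\ \text{ for all }Q\in[Q_0,Q_1].
\end{gathered}
\end{equation}
By continuity, there are $\delta_0,\ell_0>0$ such that \eqref{three} remains true for $0\le\delta\le\delta_0$ and $0\le\ell\le\ell_0$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T2}]
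Choose a large integer $j$ such that $\delta=k/j\le\delta_0$. The map
\[
(x,y,z)\mapsto\big((\delta^{-1}+y)\cos\delta x,\ (\delta^{-1}+y)\sin\delta x,\ z\big)
\]
is an isometry from the $j$-fold cover of $\Omega_\eps$ onto a bounded $C^\infty$ domain $\Omega\subset\R^d$. This domain is a solid torus if $d=3$ and is annular if $d=2$. The solutions constructed above, including the pressure, are periodic in $x$. They therefore define smooth steady solutions of \eqref{sys}--\eqref{bc} in $\Omega$, with body force $F\ee$.

Let $\ell\in[0,\ell_0]$. By \eqref{balance} and \eqref{three}, the continuous function $Q\mapsto F$ is positive at $Q_0$ and negative at $Q_1$. It vanishes at some $Q\in(Q_0,Q_1)$. The corresponding solution is unforced, and its viscous dissipation is positive by \eqref{three}. This proves Theorem \ref{T3}(i) and Theorem \ref{T2}.

At $Q=Q_1$, \eqref{balance} and \eqref{three} give $-FQ|\Omega_\eps|=\mathsf G-\mathsf D>N\mathsf D$. Summing over the $j$ periods proves Theorem \ref{T3}(ii).
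\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $\alpha-2\beta=1$, then $\kappa=0$, and $E$ is a strict Lyapunov functional by \eqref{energy}. Otherwise, Theorem \ref{T3}(i) provides a time-independent solution with $D\uu\not\equiv0$. Every function of the state is constant along it, so no strict Lyapunov functional exists in that domain. For $\beta=0$, the condition reduces to $\alpha=1$.
\end{proof}

\end{document}
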